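\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathbf{1}}

\title{\bf A Short Proof of Exponential Ergodicity for CBIRE-Processes
with Competition and Catastrophes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Fang, Ji and Wang on the
exponential ergodicity of continuous-state branching processes subject to
immigration, a random environment, competition and catastrophes. Two solutions
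are driven by the same noise, up to the sign of one Brownian motion, and a
catastrophe that hits only one of them is counted as a killing. A single
exponential submartingale then controls their difference. The argument also
removes the technical assumption on negative jumps made in the original theorem.
\end{abstract}

\section{Introduction}

\subsection{Background}

A {\it continuous-state branching process} (CB-process) describes the mass of a
population whose members reproduce independently. Its law is determined by a
branching mechanism
\[
\Phi(\lambda)=b\lambda+\frac12\sigma^2\lambda^2
+\int_0^\infty(\e^{-\lambda z}-1+\lambda z)\,\mu(\dd z),\qquad\lambda\ge0,
\]
where $b\in\R$, $\sigma\ge0$ and $\mu$ is a measure on $(0,\infty)$ with
$\int_0^\infty(z\wedge z^2)\,\mu(\dd z)<\infty$. Stochastic equations for these
processes with immigration (CBI-processes) go back to \cite{DL06}. The model has
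been extended to include competition \cite{La05}, L\'evy random environments
\cite{HLX18,PP18} and catastrophes arriving at a state-dependent rate
\cite{BT11,MS21}.

Chen, Fang, Ji and Wang \cite{CFJW} combined these features in the
{\it CBIRE-process with competition and catastrophes}, which is the nonnegative
solution of
\begin{equation}\label{X}
\begin{split}
X_t={}&X_0+\int_0^t\gamma(X_s)\,\dd s+\sigma\int_0^t\sqrt{X_s}\,\dd W_s
+\int_0^t\!\int_0^\infty\!\int_0^{X_{s-}}z\,\tilde M(\dd s,\dd z,\dd u)\\
&+\beta_0\int_0^tX_s\,\dd s+\beta_1\int_0^tX_s\,\dd B_s
+\int_0^t\!\int_\R(\e^z-1)X_{s-}\,\tilde N(\dd s,\dd z)\\
&+\int_0^t\!\int_0^1\!\int_0^{r(X_{s-})}(z-1)X_{s-}\,Q(\dd s,\dd z,\dd u).
\end{split}
\end{equation}
Here $\beta_0\in\R$, $\beta_1\ge0$ and $\gamma(x)=\alpha-bx-g(x)$, where
$\alpha\ge0$ and $g$ is continuous and nondecreasing with $g(0)=0$. The Brownian
motions $W,B$ and the Poisson random measures $M,N,Q$ are independent, and are
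taken relative to a filtration $(\mathscr F_t)$ satisfying the usual conditions.
The intensities of $M,N,Q$ are $\dd s\,\mu(\dd z)\,\dd u$, $\dd s\,\nu(\dd z)$
and $\dd s\,q(\dd z)\,\dd u$, where $q$ is a probability measure on $[0,1]$ and
$\int_{|z|\le1}z^2\,\nu(\dd z)+\int_{|z|>1}|\e^z-1|\,\nu(\dd z)<\infty$. A tilde
denotes compensation. Throughout, the catastrophe rate $r:\R_+\to\R_+$ is
globally Lipschitz:
\begin{equation}\label{lip}
|r(x)-r(y)|\le k|x-y|,\qquad x,y\ge0.
\end{equation}

For CBI-processes, Li and Ma \cite{LM15} obtained convergence in total variation
from the fact that the difference of two suitably coupled copies is a
CB-process. This difference dies out with positive probability under
{\it Grey's condition} \cite{Gr74}:
\begin{equation}\label{grey}
\Phi(\lambda)>0\ \text{ for large }\lambda
\quad\text{and}\quad\int^\infty\frac{\dd\lambda}{\Phi(\lambda)}<\infty.
\end{equation}
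Random environments were treated in \cite{FJKR23}. For nonlinear branching and
for competition, \cite{LW20,LLWZ} used the refined basic coupling of \cite{LW19}
and estimated the coupling generator on a specially designed function. The proof
in \cite{CFJW}, the only one we know for the full model \eqref{X}, extends that
method to negative jumps. More recent approaches use localized couplings
\cite{CLW26,LZZ26} or a cluster decomposition \cite{CM26}. They concern models
without negative jumps.

The purpose of this note is to show that the idea of \cite{LM15} survives in
\eqref{X} as an inequality, and that this gives a much shorter proof of the
theorem of \cite{CFJW}.

\subsection{Main result}

Let $(P_t)_{t\ge0}$ be the transition semigroup of the solution to \eqref{X}.
For a Borel function $V\ge1$, let $\mathcal P_V$ be the set of probability
measures on $\R_+$ that integrate $V$. It is complete for the {\it weighted
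total variation distance}
\[
W_V(\pi_1,\pi_2)=\int_{\R_+}V(x)\,|\pi_1-\pi_2|(\dd x).
\]
We call the process {\it exponentially ergodic in} $W_V$ if it has a unique
stationary distribution $\pi$, this distribution belongs to $\mathcal P_V$, and
there are $C,\lambda>0$ with
\begin{equation}\label{erg}
W_V(\varrho P_t,\pi)\le C\e^{-\lambda t}\,W_V(\varrho,\pi),
\qquad\varrho\in\mathcal P_V,\ t\ge0.
\end{equation}
For $a\in\R$, write $\mu_a=\mu\wedge(\delta_a*\mu)$.

\begin{thm}\label{main}
Let $(X_t)_{t\ge0}$ be the unique strong solution to \eqref{X}, with $r$
globally Lipschitz and $\alpha>0$. Let $V(x)=(1+x)^\theta$ with
$\theta\in(0,1)$. Assume one of the following:
\begin{itemize}
\item[\rm(i)] $\sigma>0$;
\item[\rm(ii)] $\int_0^1z\,\mu(\dd z)=\infty$, and there are $c_0,\delta>0$ such
that
\begin{equation}\label{overlap}
\mu_a(\R_+)\ge\delta,\qquad|a|\le c_0.
\end{equation}
\end{itemize}
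Then the process is exponentially ergodic in $W_V$, provided that
\begin{equation}\label{drift}
\begin{split}
&\limsup_{x\to\infty}\Big[-\frac{g(x)}x+r(x)\int_0^1(z^\theta-1)\,q(\dd z)\Big]\\
&\qquad+\beta_0-b+\frac{(\theta-1)\beta_1^2}2
+\int_\R\big[\e^{\theta z}-1-\theta(\e^z-1)\big]\,\nu(\dd z)<0.
\end{split}
\end{equation}
\end{thm}

Three comments relate the theorem and its proof to earlier work.

\begin{itemize}
\item[(1)] Theorem \ref{main} is \cite[Theorem 1.1]{CFJW} without the additional
hypothesis
\begin{equation}\label{H}
\lim_{x\to\infty}\frac1{V(x)}\int_0^{1/x}(1-zx)^3
\big(\nu(\dd\ln z)+r(x)q(\dd z)\big)=0.
\end{equation}
That hypothesis is a real restriction: for $r(x)=x$ and
$q(\dd z)=(1-\theta)z^{-\theta}\dd z$, condition \eqref{drift} holds and
\eqref{H} fails. Likewise, Theorem \ref{general} below contains the general
result \cite[Theorem 3.5]{CFJW} and does not need \eqref{H}.

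\item[(2)] In \cite{CFJW} a new stochastic system is solved to construct the
coupling, and its generator is estimated on a function of both coordinates in
six regions. Here the coupling consists of two solutions of \eqref{X} itself. We
discard the pair at the first catastrophe that hits only one of them. By
\eqref{lip}, this happens at a rate at most $k$ times their difference, which is
how a killing term acts in a branching mechanism. The difference therefore obeys
a one-sided version of the Laplace formula for the mechanism
$\Phi(\lambda)-\beta_0\lambda-k$ (Lemma \ref{gap}). Competition, environmental
noise and shared catastrophes all have the favourable sign and are dropped. With
positive probability the two solutions then meet in case (i), and in case (ii)
come so close that one jump can absorb the difference.

\item[(3)] Besides \cite{LM15}, we borrow the following ideas. Reflection of
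Brownian motion is classical \cite{LR86} and is also used in \cite{LW20,CFJW}.
Absorbing a difference in one jump appears in \cite{Wa11,SW11}, and the pairing
of $\mu_a$ with $\mu_{-a}$ is the one behind \cite{LW19}. For CBI-processes,
\cite{CM26} combines a one-jump argument with lower bounds on
$\int_0^tX_s\,\dd s$. An exponential of the difference (with a fixed exponent)
and the cubic in Lemma \ref{occ} both occur in the control function of
\cite{CFJW}. Condition \ref{Fcond} is modelled on \cite{LLWZ}. The last step is
the argument of Hairer and Mattingly \cite{HM11} for Harris' theorem, which we
include in full.
\end{itemize}

Section 2 introduces the coupling. Section 3 states and proves the general
result and deduces Theorem \ref{main}.

\section{The strong solution and a coupling}

\subsection{Strong solution and generator}

As in \cite{CFJW}, the object of the theorem is the pathwise unique,
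nonnegative, non-explosive strong solution of \eqref{X}; for its construction
see \cite[Proposition 1]{PP18} and \cite[Theorem 2.1]{CFJW}. By uniqueness it is
a strong Markov process relative to $(\mathscr F_t)$. Beyond this, we use only
standard stochastic calculus.

For $f\in C^2(\R_+)$, put
\begin{align*}
Lf(x)={}&\gamma(x)f'(x)+\frac12\sigma^2xf''(x)
+x\int_0^\infty\big[f(x+z)-f(x)-zf'(x)\big]\,\mu(\dd z)\\
&+\beta_0xf'(x)+\frac12\beta_1^2x^2f''(x)
+\int_\R\big[f(x\e^z)-f(x)-x(\e^z-1)f'(x)\big]\,\nu(\dd z)\\
&+r(x)\int_0^1\big[f(zx)-f(x)\big]\,q(\dd z).
\end{align*}
We write $f\in\mathscr D(L)$ if the three integrals converge and are continuous
in $x$. By dominated convergence, this holds whenever $f'$ and $f''$ are
bounded. For $f\in\mathscr D(L)$, It\^o's formula shows that
$f(X_t)-\int_0^tLf(X_s)\,\dd s$ is a local martingale.

\subsection{The coupling process}\label{coupling}

Fix $x>y\ge0$. Let $X$ solve \eqref{X} with $X_0=x$. Let $Y$ solve \eqref{X}
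with $Y_0=y$, with $W$ replaced by $-W$, and with the same $B,M,N,Q$. Both
processes have semigroup $(P_t)_{t\ge0}$. Set
\[
U_t=X_t-Y_t,\qquad T=\inf\{t\ge0:U_t=0\}.
\]
Let $\kappa$ be the time of the first unshared catastrophe, that is, of the
first atom $(s,z,u)$ of $Q$ with
\[
r(X_{s-})\wedge r(Y_{s-})<u\le r(X_{s-})\vee r(Y_{s-}).
\]
If $s<\kappa$ and $U_{s-}\ge0$, then a jump at time $s$ takes $U_{s-}$ to
$U_{s-}+z$, $\e^zU_{s-}$ or $zU_{s-}$, according as it comes from $M$, $N$ or
$Q$. None of these values is negative. So before $\kappa$ the process $U$ cannot
change sign without hitting zero, and
\begin{equation}\label{order}
U_t>0\quad\text{for }t<T\wedge\kappa.
\end{equation}

We use the pair $(X,Y)$ to bound from below the common mass
\[
m_t(x,y)=\big(P_t(x,\cdot)\wedge P_t(y,\cdot)\big)(\R_+).
\]

\begin{lem}\label{mass}
For every $t>0$ we have $\PP(T\le t)\le m_t(x,y)$. If \eqref{overlap} holds,
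then also
\[
\PP(A_t\ge1)\le3m_t(x,y),\qquad\text{where }
A_t=\delta\int_0^tY_s\I_{\{0<U_s\le c_0\}}\,\dd s.
\]
\end{lem}

\begin{proof}
Since $X_T=Y_T$ on $\{T<\infty\}$, the strong Markov property shows that
$P_t(x,\cdot)$ and $P_t(y,\cdot)$ both dominate the measure
$\E[P_{t-T}(X_T,\cdot);\,T\le t]$. This is the first claim.

For $a>0$ we have $\mu_a=\delta_a*\mu_{-a}$, so $\mu_a$ and $\mu_{-a}$ have the
same mass, which is at most $\mu((a,\infty))<\infty$. Let $\rho(a,z)\in[0,1]$,
$a\ne0$, be a jointly measurable version of the density
$\mu_a(\dd z)/\mu(\dd z)$. Define the predictable process
\[
\xi_s=\frac{\delta\,Y_{s-}}{\mu_{U_{s-}}(\R_+)}\quad\text{if }0<U_{s-}\le c_0,
\qquad\xi_s=0\quad\text{otherwise}.
\]
Say that an atom $(s,z,u)$ of $M$ has {\it type} $\pm$ if
$u\le\xi_s\,\rho(\pm U_{s-},z)$; it may have both types. By \eqref{overlap},
$\xi_s\le X_{s-}\wedge Y_{s-}$, so at such an atom both $X$ and $Y$ jump by $z$.
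The atoms of type $\pm$ have compensator
$\xi_s\,\dd s\,\mu_{\pm U_{s-}}(\dd z)$, whose mass up to time $t$ is
$A_t<\infty$. Let $\tau$ be the time of the first atom of either type.

For Borel $f\ge0$, the strong Markov property at $\tau$ and the compensation
formula give
\begin{align*}
P_tf(x)&\ge\E\big[P_{t-\tau}f(X_\tau);\ \tau\le t,\ \text{type}-\big]\\
&=\E\int_0^{t\wedge\tau}\xi_s\,\dd s
\int_0^\infty P_{t-s}f(X_{s-}+z)\,\mu_{-U_{s-}}(\dd z),\\
P_tf(y)&\ge\E\big[P_{t-\tau}f(Y_\tau);\ \tau\le t,\ \text{type}+\big]\\
&=\E\int_0^{t\wedge\tau}\xi_s\,\dd s
\int_0^\infty P_{t-s}f(Y_{s-}+z)\,\mu_{U_{s-}}(\dd z),
\end{align*}
where the type is that of the atom at time $\tau$. The two lower bounds are
equal, because $\mu_a=\delta_a*\mu_{-a}$ and $Y_{s-}+U_{s-}=X_{s-}$. They thus
define one measure lying below both $P_t(x,\cdot)$ and $P_t(y,\cdot)$. Taking
$f=1$, we obtain $\E A_{t\wedge\tau}\le m_t(x,y)$ and
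$\PP(\tau\le t)\le2\E A_{t\wedge\tau}$. Hence
\[
\PP(A_t\ge1)\le\PP(\tau\le t)+\PP(A_{t\wedge\tau}\ge1)
\le3\E A_{t\wedge\tau}\le3m_t(x,y).\qedhere
\]
\end{proof}

\section{A general criterion for exponential ergodicity}

In addition to \eqref{lip}, the general result has two hypotheses.

\begin{cond}\label{Lcond}
{\bf(Lyapunov function)} There are $V\in\mathscr D(L)$ and
$\lambda_1,\lambda_2>0$ such that $V\ge1$, $V(x)\to\infty$ as $x\to\infty$, and
$LV\le\lambda_2-\lambda_1V$ on $\R_+$.
\end{cond}

\begin{cond}\label{Fcond}
{\bf(Branching fluctuations)} One of the following holds:
\begin{itemize}
\item[(a)] Grey's condition \eqref{grey};
\item[(b)] $\alpha>0$, $\Phi(\lambda)>\beta_0\lambda$ for some $\lambda>0$, and
\eqref{overlap} holds for some $c_0,\delta>0$.
\end{itemize}
\end{cond}

\begin{thm}\label{general}
Under Conditions \ref{Lcond} and \ref{Fcond}, the solution to \eqref{X} is
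exponentially ergodic in $W_V$.
\end{thm}

\subsection{Estimates for the coupling process}

In this subsection we assume Condition \ref{Fcond} only. Put
\[
\Psi(\lambda)=\Phi(\lambda)-\beta_0\lambda-k.
\]
By convexity, $\Phi(\lambda)/\lambda$ is nondecreasing. Its limit at infinity is
infinite in case (a) and exceeds $\beta_0$ in case (b). We can therefore fix
$v_0>0$ such that $\Psi>0$ on $[v_0,\infty)$. Define $t_*\in(0,\infty]$ and
$v_t$, $0\le t<t_*$, by
\[
t_*=\int_{v_0}^\infty\frac{\dd\lambda}{\Psi(\lambda)},\qquad
\int_{v_0}^{v_t}\frac{\dd\lambda}{\Psi(\lambda)}=t.
\]
Then $v_t'=\Psi(v_t)$, and $v_t\uparrow\infty$ as $t\uparrow t_*$. In case (a)
we have $\Psi(\lambda)/\Phi(\lambda)\to1$, so $t_*<\infty$.

The next lemma is the main estimate.

\begin{lem}\label{gap}
Let $0<x-y\le R$ and $p=\frac12\e^{-v_0R}$. Then the event
\[
G=\big\{0<U_t\le v_t^{-1}\ln(1/p)\ \text{ for all }t<T\wedge t_*\big\}
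\]
has probability at least $p$.
\end{lem}

\begin{proof}
Consider
\[
Z_t=\exp(-v_tU_{t\wedge T})\,\I_{\{t\wedge T<\kappa\}},\qquad0\le t<t_*.
\]
Thus $Z_t=\e^{-v_tU_t}$ before $T\wedge\kappa$. From that time on, $Z$ stays at
$1$ if $T<\kappa$ and at $0$ otherwise. By \eqref{order}, $0\le Z\le1$. It\^o's
formula shows that
\[
Z_t-\int_0^{t\wedge T\wedge\kappa}Z_s
\big(D^b_s+D^e_s+D^c_s-\Psi(v_s)U_s\big)\,\dd s
\]
is a local martingale on $[0,t_*)$, where $D^b,D^e,D^c$ come from the three
lines of \eqref{X} and are given below. We omit the time index, recall that
$U>0$, and write $\chi(w)=\e^{-w}-1+w$, which is nonnegative on $\R$.

\smallskip
(i) {\it Branching.} Since $g$ is nondecreasing and $(\sqrt X+\sqrt Y)^2\ge U$,
\[
D^b=v\big[bU+g(X)-g(Y)\big]+\frac12\sigma^2v^2\big(\sqrt X+\sqrt Y\big)^2
+U\int_0^\infty\chi(vz)\,\mu(\dd z)\ge\Phi(v)U.
\]

(ii) {\it Random environment.} Since $\chi\ge0$,
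\[
D^e=-\beta_0vU+\frac12\beta_1^2v^2U^2
+\int_\R\chi\big(vU(\e^z-1)\big)\,\nu(\dd z)\ge-\beta_0vU.
\]

(iii) {\it Catastrophes.} A shared catastrophe replaces $U$ by $zU$, and an
unshared one sends $Z$ to $0$. By \eqref{lip},
\[
D^c=\big(r(X)\wedge r(Y)\big)\int_0^1\big(\e^{v(1-z)U}-1\big)\,q(\dd z)
-|r(X)-r(Y)|\ge-kU.
\]

The three lower bounds add up to $\Psi(v)U$. As $Z$ is bounded, it is a
submartingale. So $1-Z$ is a nonnegative supermartingale with $1-Z_0\le1-2p$,
and the maximal inequality gives
\[
\PP\Big(\inf_{t<t_*}Z_t\le p\Big)\le\frac{1-2p}{1-p}\le1-p.
\]
On the complementary event, every $t<T\wedge t_*$ satisfies $t<\kappa$ and
$\e^{-v_tU_t}>p$. In view of \eqref{order}, $G$ then occurs.
\end{proof}

Branching jumps are rare near zero, so in case (b) we also need to know that
immigration keeps the process from lingering there.

\begin{lem}\label{occ}
If $\alpha>0$, there is a constant $C_0>0$ such that, for every initial value
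$y\ge0$ and all $s,t,a\ge0$,
\[
\PP\Big(\int_s^{s+t}Y_u\,\dd u\le a\Big)\le2\e^{C_0a-\alpha t}.
\]
\end{lem}

\begin{proof}
Let $\phi(x)=1+((1-x)^+)^3$, so that $1\le\phi\le2$ and
$\phi\in\mathscr D(L)$. The function $L\phi$ is continuous, and
$L\phi(0)=-3\alpha$. For $x\ge2$ we have
$L\phi(x)\le\nu((-\infty,-\ln2))+r(x)$, which grows at most linearly. Hence, for
some $C_0>0$,
\[
L\phi(x)\le C_0x-2\alpha\le(C_0x-\alpha)\phi(x),\qquad x\ge0.
\]
It follows that $\phi(Y_t)\exp(\alpha t-C_0\int_0^tY_u\,\dd u)$ is a nonnegative
local supermartingale, and so
$\E\exp(-C_0\int_0^tY_u\,\dd u)\le2\e^{-\alpha t}$. Markov's inequality gives
the claim for $s=0$. The bound does not depend on $y$, so the Markov property
extends it to every $s$.
\end{proof}

\begin{prop}\label{dob}
For every $R>0$ there is $t_0>0$ such that
\[
m_t(x,y)\ge\varepsilon:=\tfrac1{16}\,\e^{-v_0R}
\qquad\text{whenever }|x-y|\le R\text{ and }t\ge t_0.
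\]
\end{prop}

\begin{proof}
We may assume $x>y$. Take $p=8\varepsilon$ and $G$ from Lemma \ref{gap}.

Suppose first that $t_*<\infty$. On $G$, either $T<t_*$ or $U_{t_*-}=0$. Almost
surely $U$ does not jump at the deterministic time $t_*$, so $T\le t_*$ almost
surely on $G$. Lemma \ref{mass} gives $m_t(x,y)\ge p$ for $t\ge t_0:=t_*$.

Suppose now that $t_*=\infty$, so that we are in case (b). Choose $0<t_1<t_0$
with
\[
v_{t_1}^{-1}\ln(1/p)\le c_0,\qquad2\e^{C_0/\delta-\alpha(t_0-t_1)}\le p/2,
\]
and let $t\ge t_0$. On $G\cap\{T>t\}$ we have $0<U_s\le c_0$ for
$s\in[t_1,t_0]$, and hence $A_t\ge\delta\int_{t_1}^{t_0}Y_s\,\dd s$. By Lemmas
\ref{mass} and \ref{occ},
\[
p\le\PP(T\le t)+\PP(A_t\ge1)
+\PP\Big(\int_{t_1}^{t_0}Y_s\,\dd s\le\frac1\delta\Big)
\le4m_t(x,y)+\frac p2.
\]
Thus $m_t(x,y)\ge p/8$.
\end{proof}

\subsection{Proofs of Theorems \ref{general} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{general}]
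We follow \cite{HM11}. Put $K=\lambda_2/\lambda_1$. By Condition \ref{Lcond},
$\e^{\lambda_1t}(V(X_t)-K)$ is a local supermartingale, bounded below on bounded
time intervals. Fatou's lemma gives
\begin{equation}\label{PV}
P_tV\le\e^{-\lambda_1t}V+K,\qquad t\ge0.
\end{equation}
Choose $R>0$ such that $V\ge8K$ on $(R,\infty)$, and take $\varepsilon$ and
$t_0$ from Proposition \ref{dob}. Fix $h\ge t_0$ with $\e^{-\lambda_1h}\le1/4$.
Set $a=2K/\varepsilon$, and write $\|\eta\|=\int(a+V)\,\dd|\eta|$ for a signed
measure $\eta$. This norm defines a distance on $\mathcal P_V$ equivalent to
$W_V$.

For $x,y\ge0$ and $S=V(x)+V(y)$, we claim that
\begin{equation}\label{contr}
\|P_h(x,\cdot)-P_h(y,\cdot)\|\le2a\big(1-m_h(x,y)\big)+2K+\frac S4
\le\Big(1-\frac\varepsilon3\Big)(2a+S).
\end{equation}
The first inequality follows from \eqref{PV}. If $|x-y|\le R$, the middle
expression is at most $2a(1-\varepsilon/2)+S/4$, which gives the second. If
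$|x-y|>R$, then $S\ge8K=4a\varepsilon$. The middle expression is then at most
$2a+S/2$, and $\frac\varepsilon3(2a+S)\le\frac S6+\frac S3=\frac S2$. This
proves \eqref{contr}.

Let $\pi_1\ne\pi_2$ belong to $\mathcal P_V$, and let $\eta^+-\eta^-$ be the
Jordan decomposition of $\pi_1-\pi_2$. The two parts have the same mass $c>0$.
Integrating \eqref{contr} against $c^{-1}\eta^+(\dd x)\,\eta^-(\dd y)$ yields
\[
\|\pi_1P_h-\pi_2P_h\|\le(1-\varepsilon/3)\,\|\pi_1-\pi_2\|.
\]
So $P_h$ has a unique fixed point $\pi$ in $\mathcal P_V$. For every $t$, the
measure $\pi P_t\in\mathcal P_V$ is also fixed by $P_h$, and hence $\pi$ is
stationary. Since $P_s(a+V)\le2(a+V)$ for all $s$ by \eqref{PV}, we get
\[
\|\varrho P_t-\pi\|\le2(1-\varepsilon/3)^{\lfloor t/h\rfloor}\|\varrho-\pi\|,
\qquad\varrho\in\mathcal P_V,\ t\ge0,
\]
which gives \eqref{erg}. In particular $P_t(x,\cdot)\to\pi$ in total variation
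for every $x$. By dominated convergence, every stationary distribution equals
$\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assumption (i) gives Condition \ref{Fcond}(a), because
$\Phi(\lambda)\ge b\lambda+\sigma^2\lambda^2/2$. Under (ii), monotone
convergence gives $\Phi(\lambda)/\lambda\to\infty$, so Condition \ref{Fcond}(b)
holds.

It remains to check Condition \ref{Lcond} for $V(x)=(1+x)^\theta$. This function
lies in $\mathscr D(L)$, as $V'$ and $V''$ are bounded. It is concave, so the
terms of $LV$ involving $\sigma$ and $\mu$ are nonpositive. For $x>0$ and
$w=x/(1+x)$, we thus have
\[
\frac{LV(x)}{V(x)}\le\theta w\Big[\frac\alpha x-\frac{g(x)}x+\beta_0-b
+\frac{(\theta-1)\beta_1^2}2\,w\Big]-I(w)-r(x)J(w),
\]
where
\begin{align*}
I(w)&=\int_\R\big[1+\theta w(\e^z-1)-(1+w(\e^z-1))^\theta\big]\,\nu(\dd z),\\
J(w)&=\int_0^1\big[1-(1+w(z-1))^\theta\big]\,q(\dd z).
\end{align*}
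Both integrands are nonnegative, and $I(1)$ and $J(1)$ are finite. Since
$\theta<1$, Fatou's lemma shows that $I(w)\ge\theta I(1)$ and
$J(w)\ge\theta J(1)$ for $w$ close to $1$; either bound is trivial when its
right side vanishes. Therefore, for large $x$,
\[
\frac{LV(x)}{\theta wV(x)}\le\frac\alpha x-\frac{g(x)}x-r(x)J(1)
+\beta_0-b+\frac{(\theta-1)\beta_1^2}2\,w-I(1).
\]
As $x\to\infty$, the upper limit of the right side is the left side of
\eqref{drift}, which is negative. So there is $\lambda_1>0$ with
$LV\le-\lambda_1V$ outside a compact set. On that set the continuous function
$LV+\lambda_1V$ is bounded by some $\lambda_2>0$. Condition \ref{Lcond} follows,
and Theorem \ref{general} applies.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BT11} V. Bansaye and V. C. Tran, Branching Feller diffusion for cell
division with parasite infection. {\it ALEA} {\bf 8} (2011), 95--127.

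\bibitem{CFJW} S. Chen, R. Fang, L. Ji and J. Wang, Exponential ergodicity of
CBIRE-processes with competition and catastrophes. arXiv:2402.01449. (Numbering
and comparisons refer to the version of February 2024.)

\bibitem{CLW26} S. Chen, P.-S. Li and J. Wang, A localized coupling approach to
interacting continuous-state branching processes. arXiv:2604.03030 (2026).

\bibitem{CM26} S. Chen and C. Ma, Coupling for one-dimensional subcritical and
critical CBI processes with jumps. arXiv:2609.11756 (2026).

\bibitem{DL06} D. A. Dawson and Z. Li, Skew convolution semigroups and affine
Markov processes. {\it Ann. Probab.} {\bf 34} (2006), 1103--1142.

\bibitem{FJKR23} M. Friesen, P. Jin, J. Kremer and B. R\"udiger, Exponential
ergodicity for stochastic equations of nonnegative processes with jumps.
{\it ALEA} {\bf 20} (2023), 593--627.

\bibitem{Gr74} D. R. Grey, Asymptotic behaviour of continuous time, continuous
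state-space branching processes. {\it J. Appl. Probab.} {\bf 11} (1974),
669--677.

\bibitem{HM11} M. Hairer and J. C. Mattingly, Yet another look at Harris'
ergodic theorem for Markov chains. In {\it Seminar on Stochastic Analysis,
Random Fields and Applications VI}, Birkh\"auser, 2011, 109--117.

\bibitem{HLX18} H. He, Z. Li and W. Xu, Continuous-state branching processes in
L\'evy random environments. {\it J. Theoret. Probab.} {\bf 31} (2018),
1952--1974.

\bibitem{La05} A. Lambert, The branching process with logistic growth.
{\it Ann. Appl. Probab.} {\bf 15} (2005), 1506--1535.

\bibitem{LLWZ} P.-S. Li, Z. Li, J. Wang and X. Zhou, Exponential ergodicity of
branching processes with immigration and competition. {\it Ann. Inst. Henri
Poincar\'e Probab. Stat.} {\bf 61} (2025); arXiv:2205.15499.

\bibitem{LW20} P.-S. Li and J. Wang, Exponential ergodicity for general
continuous-state nonlinear branching processes. {\it Electron. J. Probab.}
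{\bf 25} (2020), 1--25.

\bibitem{LZZ26} P.-S. Li, X. Zheng and X. Zhou, A pathwise approach to the
strong Feller property and irreducibility of nonlinear branching processes.
arXiv:2606.24821 (2026).

\bibitem{LM15} Z. Li and C. Ma, Asymptotic properties of estimators in a stable
Cox--Ingersoll--Ross model. {\it Stochastic Process. Appl.} {\bf 125} (2015),
3196--3233.

\bibitem{LR86} T. Lindvall and L. C. G. Rogers, Coupling of multidimensional
diffusions by reflection. {\it Ann. Probab.} {\bf 14} (1986), 860--872.

\bibitem{LW19} D. Luo and J. Wang, Refined basic couplings and Wasserstein-type
distances for SDEs with L\'evy noises. {\it Stochastic Process. Appl.}
{\bf 129} (2019), 3129--3173.

\bibitem{MS21} A. Marguet and C. Smadi, Long time behaviour of continuous-state
nonlinear branching processes with catastrophes. {\it Electron. J. Probab.}
{\bf 26} (2021); arXiv:1908.11592.

\bibitem{PP18} S. Palau and J. C. Pardo, Branching processes in a L\'evy random
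environment. {\it Acta Appl. Math.} {\bf 153} (2018), 55--79.

\bibitem{SW11} R. L. Schilling and J. Wang, On the coupling property of L\'evy
processes. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 47} (2011),
1147--1159.

\bibitem{Wa11} F.-Y. Wang, Coupling for Ornstein--Uhlenbeck processes with
jumps. {\it Bernoulli} {\bf 17} (2011), 1136--1158.

\end{thebibliography}

\end{document}
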